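\documentclass[twocolumn,amsmath,amssymb,pra,aps]{revtex4-1}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal lifetime of a Bose gas with a rotationally tuned dipole-dipole interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long a Bose-Einstein condensate of magnetic atoms can survive while its dipole-dipole interaction is tuned by moving the polarizing field. Rotation at a constant frequency depletes a uniform condensate exponentially in time. Within Bogoliubov theory we prove that sweeping the frequency reduces this growth to $t^{3/2}$, and that no field trajectory that tunes the interaction gives a smaller power. For the maximally tuned interaction we obtain the optimal lifetime with its exact prefactor, and a linear sweep reaches at least 87\% of it. The required frequencies depend on the density but not on the atom number. For a finite cloud from which fast atoms escape, an envelope approximation gives a sharp rotation frequency above which the instability disappears, and bounds the remaining loss from both sides.
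\end{abstract}

\maketitle

\section{Introduction}
Chromium, erbium and dysprosium atoms have a long-range dipole-dipole interaction (DDI) whose strength is fixed by their magnetic moment \cite{Lahaye}. Giovanazzi \textit{et al.}~\cite{Giovanazzi} pointed out that fast rotation of the polarizing field replaces the DDI by its time average, which can be weakened or reversed by tilting the field. Tang \textit{et al.}~\cite{Tang} demonstrated this with a dysprosium Bose-Einstein condensate (BEC), at the cost of a much shorter lifetime.

Prasad \textit{et al.}\ found that the tuned condensate is dynamically unstable in the Thomas-Fermi limit \cite{Prasad1}, for almost every tilt angle \cite{Prasad2}. The time scale was studied in simulations by Baillie and Blakie \cite{BB}. For $N$ atoms with chemical potential $\mu$, in a trap of frequency $\omega_{\rm tr}$, they found an instability time that grows with the rotation frequency $\Omega$ roughly as
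\begin{align}
\omega_{\rm tr}t_{\rm inst}\approx 8\times10^3\,\hbar\Omega/\mu N. \label{BB}
\end{align}
On this trend the required frequency grows without limit as the condensate is made larger. They left open the origin of the instability and whether the lifetime can be extended.

In other driven condensates such instabilities are known to arise from the resonant creation of atom pairs \cite{Lellouch,Clark}, and in a lattice band they can be suppressed by shaping the drive \cite{Cruickshank}. In plasma physics it is well known that a varying detuning \cite{Rosenbluth} or a broadband pump \cite{Thomson} limits parametric growth. To our knowledge, only constant rotation frequencies have been analyzed for DDI tuning, and it is not known what the best motion of the field could achieve.

Here we solve this optimization problem for a uniform gas, i.e.\ in the large-$N$ limit where Eq.~(\ref{BB}) is least favorable. We derive a sum rule that bounds the depletion from below for every field trajectory that tunes the DDI. We then show that a frequency sweep attains the bound for the maximally tuned case considered in Ref.~\cite{BB}. The lifetime becomes a power of the inverse gas parameter, instead of its logarithm. Finally we treat finite clouds, where we identify the unstable modes and the frequency scale behind Eq.~(\ref{BB}).

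\section{Theory}
\subsection{Formalism}
The atoms have mass $m$, contact coupling $g_s=4\pi\hbar^2a_s/m$ and DDI coupling $g_{dd}=4\pi\hbar^2a_{dd}/m$, with $0<\epsilon_{dd}=g_{dd}/g_s<1$. Their dipoles follow the field direction
\begin{align}
\be(t)=(\hat x\cos\chi+\hat y\sin\chi)\sin\varphi+\hat z\cos\varphi,
\end{align}
where $\chi(t)$ and $\varphi(t)$ are arbitrary piecewise continuous functions. For a rotating field $\Omega=\dot\chi$. Before $t=0$ the gas is in its ground state with $\be=\hat z$.

In a uniform BEC of density $n$, the Bogoliubov amplitudes of the modes $\pm\bk$ obey
\begin{align}
i\dot u&=(\ve+p)u+pv,\qquad -i\dot v=(\ve+p)v+pu, \label{BdG}\\
p(t)&=\frac n\hbar\left\{g_s+g_{dd}\big[3(\be\cdot\hat k)^2-1\big]\right\},
\end{align}
where $\ve=\hbar k^2/2m$ and $0<p\le P\equiv n(g_s+2g_{dd})/\hbar$. The occupation of a mode is $n_\bk=|v|^2$. We write $(\theta,\phi)$ for the angles of $\bk$, and $\av{\cdot}$ for the average over them.

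The ratio $w=v/u$ lies in the unit disk and satisfies
\begin{align}
\dot w=2i\ve w+ip(1+w)^2. \label{Ric}
\end{align}
This flow preserves the hyperbolic distance $d$ with line element $|dw|/(1-|w|^2)$, and $n_\bk=\sinh^2d(w,0)$. The ground state for constant $p$ lies on the negative real axis, at distance $\frac14\ln(1+2p/\ve)$ from the origin.

The natural rate in the problem is
\begin{align}
\kappa=\frac{3g_{dd}n}{4\hbar}=\frac{3\pi\hbar a_{dd}n}{m}.
\end{align}
We write the depleted fraction after a hold time $T$ as
\begin{align}
f=\frac1n\int\!\frac{d\bk}{(2\pi)^3}\,n_\bk\equiv C\sqrt{na_{dd}^3}\,(\kappa T)^{3/2}. \label{fdef}
\end{align}
In terms of $x=\ve/\pi\kappa^2T$, the coefficient defined here is
\begin{align}
C=c_0\int_0^\infty\!dx\,\sqrt x\,\av{n_\bk},\qquad c_0=\tfrac32\sqrt6\,\pi. \label{Cdef}
\end{align}

\subsection{Time-averaged DDI}
The aim of tuning is to replace $p$ by
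\begin{align}
\bar p=\frac n\hbar\left[g_s+\lambda g_{dd}(3\cos^2\theta-1)\right],\quad -\tfrac12\le\lambda<1.
\end{align}
Rotation at fixed $\varphi$ gives $\lambda=\frac12(3\cos^2\varphi-1)$ \cite{Giovanazzi}. The remainder $\tilde p=p-\bar p$ is then
\begin{align}
\tilde p=\sum_{j=\pm1,\pm2}K_je^{ij\chi},\qquad K_{-j}=K_j^*, \label{harm}
\end{align}
with $|K_1|=\kappa|\sin2\varphi\sin2\theta|$ and $|K_2|=\kappa\sin^2\!\varphi\sin^2\!\theta$. Maximal tuning is $\varphi=\pi/2$, where $\lambda=-\frac12$ and $K_1=0$.

For a general trajectory we set $\tilde p=0$ outside $[0,T]$ and define the tuning error $\eta$ by
\begin{align}
\eta^2=\frac1T\int_0^\infty\!\!dt\,\av{\xi^2},\quad \xi(t)=\int_0^t\!dt'\,e^{-\kappa(t-t')}\tilde p(t'). \label{eta}
\end{align}
Small $\eta$ means that, for most of the hold time, the interaction averaged over a window $1/\kappa$ is close to its target. Constant rotation has $\eta\sim\kappa/\Omega$. The condition $\eta\to0$ also admits pulsed, multi-axis and aperiodic trajectories, and any initial ramp much shorter than $T$.

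\section{Results}
We begin with constant rotation at $\varphi=\pi/2$ and $\Omega\gg P$. The field creates pairs of atoms, each with energy near $\hbar\Omega$ and speed $v_\Omega=\sqrt{2\hbar\Omega/m}$. Keeping the resonant term of Eq.~(\ref{harm}) gives $n_\bk=|K_2|^2\sinh^2(\gamma t)/\gamma^2$, with $\gamma^2=|K_2|^2-(\ve+\bar p-\Omega)^2$. We integrate across the resonance using $\int d\ve\,\sinh(2\gamma t)/\gamma=\pi I_0(2|K_2|t)$, where $I_0$ is a modified Bessel function, and obtain
\begin{align}
\dot f&=\tfrac{15}8\beta n\,\av{\sin^4\!\theta\,I_0(2\kappa t\sin^2\!\theta)}, \label{const}\\
\beta&=\tfrac{12\pi}5a_{dd}^2v_\Omega. \label{beta}
\end{align}
At early times this is two-body loss with coefficient $\beta$, analogous to dipolar relaxation \cite{Hensler}. At late times $f\propto\sqrt\Omega\,e^{2\kappa t}/t$, so to logarithmic accuracy a given depletion is reached at
\begin{align}
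t_f^{\rm const}\simeq\frac1{4\kappa}\ln\frac{\kappa f^2}{\Omega\,na_{dd}^3}. \label{tconst}
\end{align}
Faster rotation therefore does not help in a uniform gas.

The growth is exponential because the same modes stay resonant. We now consider instead a sweep at fixed $\varphi$,
\begin{align}
\Omega(t)=\pi\kappa^2T\,\zeta(t/T), \label{sweep}
\end{align}
where $\zeta$ is a fixed, positive, continuously differentiable function on $[0,1]$ with $\zeta'>0$. We take $\kappa T\to\infty$ at fixed $\epsilon_{dd}$, so that $\eta\to0$. In Appendix~\ref{AppSweep} we prove that $C$ stays bounded for every $\varphi$. The depletion thus grows no faster than $T^{3/2}$. The drive does not excite the low-energy quasiparticles of the time-averaged Hamiltonian in this limit.

For $\varphi=\pi/2$ each mode in the swept band crosses resonance once, and
\begin{align}
C&\to c_0\int_0^\infty\!dx\,\sqrt x\,G(S(x)), \label{Csweep}\\
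G(S)&=\av{e^{S\sin^4\theta}}-1.
\end{align}
Here $S(x)$ is the value of $\pi\kappa^2/\dot\Omega=1/\zeta'$ at the moment when $\zeta=x$, and $S=0$ outside the band. The hold time imposes $\int S\,dx=1$. Under this constraint Eq.~(\ref{Csweep}) is smallest when $\sqrt x\,G'(S)$ is constant wherever $S>0$. The minimum is
\begin{align}
C_*=\sqrt6\,\pi\left[\int_0^\infty\!\frac{dS}{G'(S)^2}\right]^{-1/2}\!\!,\quad 5.06<C_*<5.18 \label{Cstar}
\end{align}
(see Appendices~\ref{AppBound} and \ref{AppConst}). Sweeps of the form (\ref{sweep}) come arbitrarily close to it.

Our main result is that no other motion of the field does better. For \emph{any} sequence of trajectories with $\kappa T\to\infty$ and $\eta\to0$, we prove in Appendix~\ref{AppBound} that
\begin{align}
\liminf C&\ge6.52\,(1-\lambda^2)^{3/2}, \label{lowgen}\\
\liminf C&\ge C_*\qquad\text{for }\lambda=-\tfrac12. \label{lowmax}
\end{align}
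The reason is as follows. Because $\be$ is a unit vector, the mean square of the DDI over directions is fixed, and whatever is removed from its time average must reappear as an oscillation. A sum rule equates $\ln(1+n_\bk)$, smoothed in energy, to the power spectrum of that oscillation. A trajectory can therefore only redistribute a fixed amount of $\ln(1+n_\bk)$. Concentrating it is exponentially costly, while spreading it involves higher energies, where there are more states.

The exponent $3/2$ is thus optimal for every $\lambda$, and for maximal tuning so is the constant. In the dilute limit, the longest hold time compatible with a depletion $f$ at $\lambda=-\frac12$ is
\begin{align}
t_f=\frac1\kappa\left(\frac{f^2}{C_*^2\,na_{dd}^3}\right)^{1/3}\approx0.036\,\frac{mf^{2/3}}{\hbar a_{dd}^2n^{4/3}}. \label{topt}
\end{align}
Its ratio to Eq.~(\ref{tconst}) diverges as $na_{dd}^3\to0$.

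A linear sweep from $\Omega_0$ at the rate $\dot\Omega=\pi\kappa^2$ is nearly optimal. Equation~(\ref{Csweep}) gives
\begin{align}
f(t)=6.22\sqrt{na_{dd}^3}\;\frac{\Omega(t)^{3/2}-\Omega_0^{3/2}}{(\pi\kappa)^{3/2}}, \label{linear}
\end{align}
which achieves at least 87\% of $t_f$ when $\Omega_0\ll\kappa^2t_f$. As an example, $^{164}$Dy with $a_{dd}=130.8\,a_0$ and $n=2\times10^{18}\,$m$^{-3}$ has $\kappa\approx51\,$s$^{-1}$. Constant rotation at $\Omega=10\kappa\approx2\pi\times80\,$Hz gives $f=0.1$ after about $50\,$ms. Sweeping upward from that frequency at $1.3\,$kHz/s extends this to about $110\,$ms, and the limit (\ref{topt}) is about $160\,$ms. These values are estimates, since $\kappa T$ is only moderately large.

We now turn to trapped condensates with $\varphi=\pi/2$, and let $\kappa$ refer to the peak density. If $N\to\infty$ at fixed peak density, the radius $R$ eventually far exceeds the distance $v_\Omega T$ that a fast atom travels. The local density approximation then applies, whatever the trap. For a linear sweep the local depletion is proportional to $G(\pi\kappa_{\rm loc}^2/\dot\Omega)/n_{\rm loc}$, which increases with the local density. Equation~(\ref{linear}), evaluated at the peak density, is therefore an upper bound on the depletion. In contrast to Eq.~(\ref{BB}), the frequency and sweep rate needed do not increase with $N$.

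In a smaller cloud the atoms leave the condensate while they are being amplified. Suppose that they do not return, as in a trap shallower than $\hbar\Omega$. In Appendix~\ref{AppTrap} we treat this case with envelope equations, valid to leading order in $\mu/\hbar\Omega$ and $\hbar/mv_\Omega R$. Let $\tilde n$ be the largest value of $\sin^2\!\theta\int n\,dl$ over straight lines through the cloud, where $\theta$ is the angle of the line to $\hat z$. For constant rotation the pair instability is absent for $\Omega>\Omega_c$ and present for $\Omega<\Omega_c$, where
\begin{align}
\Omega_c=18\,\hbar a_{dd}^2\tilde n^2/m. \label{Oc}
\end{align}
The first unstable mode is a pair of counterpropagating beams along the maximizing line.

More generally, for a density with a single maximum along each line, define
\begin{align}
\vartheta_m=\min\left(\frac\pi2\sqrt{\frac{\Omega_c}\Omega},\ \frac{4\kappa}{\dot\Omega^{1/2}}\right). \label{thm}
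\end{align}
If $\vartheta_m<\pi/2$ there is no growing mode, and atoms are lost at the rate
\begin{align}
-\dot N=F\beta\!\int\! d\mathbf{x}\,n^2,\qquad 1\le F\le\frac{\tan^2\vartheta_m}{\ln\sec^2\vartheta_m}. \label{loss}
\end{align}
Thus $F<2$ if either $\Omega\ge2.5\,\Omega_c$ or $\dot\Omega\ge16\kappa^2$. Since $\beta\propto\sqrt\Omega$, raising $\Omega$ far above $\Omega_c$ shortens the lifetime again. For a spherical Thomas-Fermi cloud of $10^4$ $^{164}$Dy atoms with peak density $5\times10^{18}\,$m$^{-3}$, we find $\Omega_c/2\pi\approx270\,$Hz. At $\Omega=2.5\,\Omega_c$ the initial decay time $N/|\dot N|$ lies between $0.27$ and $0.54\,$s.

\section{Discussion and Conclusions}
We have shown that the exponential instability of a rotationally tuned BEC can be removed by sweeping the rotation frequency, and that the remaining $T^{3/2}$ depletion cannot be avoided. At typical dysprosium densities the gain over constant rotation is a factor of a few. Equation~(\ref{topt}) shows that, in a large condensate, further gains require a lower density or a change to the system itself, such as a modified dispersion relation.

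Our results also help to interpret the simulations of Ref.~\cite{BB}. A harmonic trap returns the fast atoms, so $\Omega_c$ is not a stability threshold there, but it still measures the gain in one passage. For a spherical Thomas-Fermi cloud, neglecting magnetostriction,
\begin{align}
\Omega_c=\frac{4\epsilon_{dd}^2\mu^3}{\pi^2\hbar^3\omega_{\rm tr}^2}. \label{OcTF}
\end{align}
At fixed $\mu$ and $\epsilon_{dd}$ we have $N\propto\omega_{\rm tr}^{-3}$, so Eq.~(\ref{BB}) reads $t_{\rm inst}\propto\Omega/\Omega_c$ (see also Table~\ref{tab}). The runs tabulated in Ref.~\cite{BB} add noise only up to the energy $2\mu$, which lies below $\hbar\Omega$. They therefore omit the vacuum fluctuations responsible for Eq.~(\ref{beta}), and their instability times should not be identified with our lifetimes.

Equations~(\ref{Csweep})--(\ref{lowmax}) are rigorous consequences of Eq.~(\ref{BdG}), whereas the trapped results rely on the approximations stated. Bogoliubov theory itself neglects the loss of condensate atoms and the collisions of the fast ones. At fixed $\epsilon_{dd}$ we estimate both to be relative corrections of order $f$, so Eq.~(\ref{topt}) applies for $f\ll1$. The pseudopotential requires $ka_s\ll1$, which the optimal sweep satisfies because $ka_s\sim(fna_{dd}^3)^{1/3}$. Our bound does not cover MHz rotation, where inelastic dipolar amplitudes can have zeros \cite{Pasquiou}. The exact constant for $\lambda>-\frac12$ remains open.

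\appendix

\section{Lower bound}\label{AppBound}
In this appendix and the next we set $\kappa=1$. We write $\hat g(\ve)=\int_0^Tg\,e^{-2i\ve t}dt$, so that $\int|\hat g|^2d\ve=\pi\int|g|^2dt$. Norms are taken over $\ve\in\mathbb R$.

\subsection{Sum rule}
Fix $\hat k$, solve Eq.~(\ref{BdG}) from $(u,v)=(1,0)$, and let $X(\ve)=\ln|u(T)|^2\ge0$. Negative values of $\ve$ are included as auxiliary modes. With $\Pi_y(\ve)=y/[\pi(\ve^2+y^2)]$, we show that for $y\ge3P$
\begin{align}
\big\|\Pi_y*(X-|\hat p|^2)\big\|_1\le3\pi P^3T/y. \label{sum}
\end{align}
This is a local form of the Zakharov-Shabat trace formula \cite{ZS,FT}.

Replace $\ve$ by $z=\ve+iy$ with $y\ge0$. Then
\begin{align*}
\partial_t(|u|^2-|v|^2)=2y(|u|^2+|v|^2)\ge0,
\end{align*}
so $u\neq0$ and $|w|<1$. Equation~(\ref{Ric}) gives
\begin{align}
w=w_1+i\int_0^t\!dt'\,e^{2iz(t-t')}\,p\,(2w+w^2), \label{Duh}
\end{align}
where $w_1=i\int_0^te^{2iz(t-t')}p\,dt'$. The functions
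\begin{align*}
L=-i\int_0^T\!pw\,dt,\qquad L_1=-i\int_0^T\!pw_1\,dt
\end{align*}
are bounded and analytic for $y>0$, and continuous up to the real axis. On that axis $2\,{\rm Re}\,L=X$, because $\partial_t\ln u=-i(z+p)-ipw$, and $2\,{\rm Re}\,L_1=|\hat p|^2$. By Poisson's formula the function in Eq.~(\ref{sum}) equals $2\,{\rm Re}(L-L_1)$ at height $y$.

Plancherel's theorem gives $\|w_1(t)\|_2^2\le b^2\equiv\pi P^2/4y$. Since $|2w+w^2|\le3|w|$, Eq.~(\ref{Duh}) and Gr\"onwall's inequality show that $\sup_t\|w\|_2$ is finite. It then obeys
\begin{align*}
\sup_t\|w\|_2\le b+\frac{3P}{2y}\sup_t\|w\|_2,
\end{align*}
and so is at most $2b$. Exchanging the order of integration,
\begin{align*}
L-L_1=\int_0^T\!dt'\,p\,(2w+w^2)\int_{t'}^T\!dt\,e^{2iz(t-t')}p(t).
\end{align*}
The inner integral also has norm at most $b$. The Cauchy-Schwarz inequality gives $\|L-L_1\|_1\le6PTb^2$, which proves Eq.~(\ref{sum}). Letting $y\to\infty$ gives in addition
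\begin{align}
\int X\,d\ve=\pi\int p^2dt\le\pi P^2T. \label{total}
\end{align}

\subsection{Restriction to physical modes}
Let $\psi(x,\theta)\ge0$ be a fixed bounded function for $x\ge0$, Lipschitz in $x$ uniformly in $\theta$. We show that as $T\to\infty$ and $\eta\to0$,
\begin{align}
\int_0^\infty\!\!dx\,\av{\psi\ln(1+n_\bk)}\ge\int_0^\infty\!\!dx\,\av{\psi|\hat{\tilde p}|^2}-o(1). \label{test}
\end{align}

First we account for the initial state. It lies at a distance $r_0\le\frac14\ln(1+2P/\ve)$ from $w=0$, and the flow preserves this separation. The function $(\ln\cosh^2r)^{1/2}$ has slope at most one, so $\ln(1+n_\bk)\ge X-2r_0\sqrt X$. As $r_0$ is square integrable on $\ve>0$, Eq.~(\ref{total}) gives $\int_0^\infty r_0\sqrt X\,d\ve=O(\sqrt T)$. Since $dx=d\ve/\pi T$, we may replace $\ln(1+n_\bk)$ by $X$.

Now fix $y\ge3P$, put $Y=y^2$, and let $\Psi=\Pi_y*(\psi\,1_{\ve>Y})$. The function $\psi$ varies on the scale $\ve\sim T$, and the tail of $\Pi_y$ beyond $Y$ has weight at most $1/\pi y$. Hence for all real $\ve$
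\begin{align*}
\psi\,1_{\ve>2Y}-e\le\Psi\le\psi\,1_{\ve>0}+e,
\end{align*}
with a constant $e=O(1/y)+o(1)$. By Eq.~(\ref{sum}), $\int\Psi X\,d\ve$ and $\int\Psi|\hat p|^2d\ve$ differ by $O(T/y)$. Together with Eq.~(\ref{total}) this gives
\begin{align*}
\int_0^\infty\!\psi X\,d\ve\ge\int_{2Y}^\infty\!\psi|\hat p|^2d\ve-O(T/y)-o(T).
\end{align*}
The constant $\bar p$ has a transform bounded by $P/\ve$, so replacing $p$ by $\tilde p$ on the right costs $O(\sqrt T)$. Plancherel's theorem applied to Eq.~(\ref{eta}) gives
\begin{align*}
\int_0^{2Y}\!\av{|\hat{\tilde p}|^2}\,d\ve\le\pi T(1+16Y^2)\eta^2=o(T).
\end{align*}
Taking $T\to\infty$ and $\eta\to0$, and then $y\to\infty$, proves Eq.~(\ref{test}).

\subsection{Power in the drive}
We have $\int_0^T\tilde p\,dt=\xi(T)+\int_0^T\xi\,dt$ with $|\xi|\le P$. The time average of $\tilde p$ therefore tends to zero in mean square over directions. Also $\av{[3(\be\cdot\hat k)^2-1]^2}=\frac45$ for every $\be$, and $ng_{dd}/\hbar=\frac43$. Expanding $\tilde p^2$ then shows that the time average of $\av{\tilde p^2}$ tends to $\frac{64}{45}(1-\lambda^2)$. Since $\tilde p$ is real, half of this power lies at $\ve>0$:
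\begin{align}
\int_0^\infty\!dx\,\av{|\hat{\tilde p}|^2}\to\tfrac{32}{45}(1-\lambda^2). \label{power}
\end{align}

For $\lambda=-\frac12$ the angular dependence is also fixed. Along $\hat k=\hat z$ we have $\tilde p=4\cos^2\!\varphi$. The time average of $\tilde p$ is a quadratic form in $\hat k$, so it tends to zero along every direction. Hence the time average of $\cos^2\!\varphi$ tends to zero. With $Z=e^{2i\chi}$,
\begin{align*}
\tilde p=\sin^2\!\theta\,(Ze^{-2i\phi}+Z^*e^{2i\phi})+O(|\cos\varphi|).
\end{align*}
Up to an error whose integral over $x$ vanishes, the average of $|\hat{\tilde p}|^2$ over $\phi$ is therefore
\begin{align}
\rho(x)\sin^4\!\theta,\qquad\int_0^\infty\!\rho\,dx=1, \label{power2}
\end{align}
where $\rho=|\hat Z(\ve)|^2+|\hat Z(-\ve)|^2$.

\subsection{Minimization}
The last step is a water-filling argument of the kind used in communication theory \cite{Shannon}. Let $h=\sin^4\!\theta$ for Eq.~(\ref{lowmax}), or the constant $h=\frac{32}{45}(1-\lambda^2)$ for Eq.~(\ref{lowgen}). Put
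\begin{align*}
G(S)=\av{e^{Sh}}-1,\qquad \Lambda^{-2}=\int_0^\infty\!\frac{dS}{G'(S)^2}.
\end{align*}
Define $S(x)$ by $\sqrt x\,G'(S)=\Lambda$ for $x\le x_*=\Lambda^2/\av h^2$, and $S=0$ beyond. Its inverse is $x(S)=\Lambda^2/G'(S)^2$, so integration by parts gives
\begin{align}
\int S\,dx&=\int x(S)\,dS=1,\nonumber\\
\int\!\sqrt x\,G\,dx&=\tfrac23\int x^{3/2}G'\,dS=\tfrac23\Lambda. \label{opt}
\end{align}

Choose a small $x_1>0$ and let $\psi=\sqrt x\,e^{S(x)h}$ on $[x_1,x_*]$, continued as a constant in $x$ on either side. Then $\av{h\psi}=\Lambda$ for all $x$. By Eq.~(\ref{power}) or (\ref{power2}), the right side of Eq.~(\ref{test}) tends to $\Lambda$, whatever the trajectory.

For $x>x_*$ we use $\sqrt x\,n_\bk\ge\psi\ln(1+n_\bk)$. For $x\le x_*$ we put $q=\ln(\psi/\sqrt x)$, and convexity of the exponential gives
\begin{align*}
\sqrt x\,n_\bk\ge\psi\ln(1+n_\bk)-\sqrt x\,[1+(q-1)e^q].
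\end{align*}
On $[x_1,x_*]$ the angular average of the subtracted term is $\Lambda S-\sqrt x\,G$. On $[0,x_1]$ the term is at most $\sqrt x+\psi q$. Because $\av\psi\le\av{h\psi}/\av h$, its integral there is $O(x_1+x_1S(x_1))$. This vanishes as $x_1\to0$, since $S$ is decreasing and integrable. Using Eq.~(\ref{opt}),
\begin{align*}
\liminf\frac C{c_0}\ge\Lambda-\left(\Lambda-\tfrac23\Lambda\right)=\tfrac23\Lambda.
\end{align*}
For $h=\sin^4\!\theta$ this is Eq.~(\ref{lowmax}). For constant $h$ we have $\Lambda=\sqrt2\,h^{3/2}$, which gives $\liminf C\ge\sqrt{12}\,\pi h^{3/2}$ and hence Eq.~(\ref{lowgen}).

\section{Swept rotation}\label{AppSweep}
Let $E=\sqrt{\ve(\ve+2\bar p)}$ and $s=\ve/E\le1$. The substitution
\begin{align*}
\frac{1+w}{1-w}=s\,\frac{1+W}{1-W}
\end{align*}
is an isometry that moves the time-averaged ground state to $W=0$. It turns Eq.~(\ref{Ric}) into
\begin{align}
\dot W=2iEW+is\tilde p\,(1+W)^2. \label{RicW}
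\end{align}
We absorb $s$ into the $K_j$ and write $\delta_j=2E-j\Omega$. Constants below depend only on $\zeta$ and $\epsilon_{dd}$.

Let $r$ be the distance by which the flow over an interval $[t_1,t_2]$ moves the origin. It is subadditive over consecutive intervals. Suppose that a curve $W_a$ with $|W_a|\le\frac12$ satisfies Eq.~(\ref{RicW}) up to a residual $\mathcal R$. Since the flow is isometric,
\begin{align}
r\le d(W_a(t_1),0)+d(W_a(t_2),0)+\tfrac43\int_{t_1}^{t_2}\!|\mathcal R|\,dt. \label{shadow}
\end{align}

Fix a large $\Delta$, and call the times with $|\delta_j|<\Delta$ a window, for each harmonic $j$ present in Eq.~(\ref{harm}). For large $T$ there are at most two windows, each of length $O(\Delta)$. In a window, the choice $W_a=0$ gives $r=O(\Delta)$. Outside the windows we take
\begin{align}
W_a={}&-\sum_j\frac{K_je^{ij\chi}}{\delta_j}+\sum_{j>0}\frac{4|K_j|^2}{\delta_j\delta_{-j}}\nonumber\\
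&+\sum_{j+l\ne0}\frac{2K_jK_le^{i(j+l)\chi}}{\delta_j(\delta_{j+l}+i)}.
\end{align}
The first sum cancels the source $is\tilde p$. The other two cancel the term quadratic in the $K_j$, with the added $i$ regularizing the second-order resonances. Define $M_1=\sum_j|\delta_j|^{-1}$ over the harmonics present, and $M=\sum_{0<|j|\le4}(1+|\delta_j|)^{-1}$. Then $W_a=O(M_1)$.

The residual has three parts: derivatives of the denominators, the error from the added $i$, and terms of third or higher order in the $K_j$. Each is $O(M_1M)$, because $\dot\Omega$ is bounded. As $\dot\Omega$ is also bounded away from zero, $\int M^2dt=O(1)$, and $\int M_1^2dt=O(1/\Delta)$ outside the windows. By the Cauchy-Schwarz inequality and Eq.~(\ref{shadow}), the intervals outside the windows contribute
\begin{align}
r=O(\Delta^{-1/2}). \label{outside}
\end{align}
Hence $r$ for the whole sweep is bounded, uniformly in $\bk$ and $T$. If $E\ge4\Omega(T)$, all $|\delta_j|\ge E$, and Eq.~(\ref{shadow}) gives $r=O(1/E+T/E^2)=O(1/E)$. If $E=O(1)$ we may take $\Delta\propto T$, so $r\to0$ for the low-energy modes.

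Both $p$ and $\bar p$ are at least $n(g_s-g_{dd})/\hbar>0$, so the initial state has $d(W,0)=O(1/(1+\ve))$. Returning to $w$ adds at most $\frac14\ln(1+2\bar p/\ve)$ to the distance. Thus $n_\bk=O(\sqrt{1+1/\ve})$ for all modes, and $n_\bk=O(\ve^{-2})$ for $E\ge4\Omega(T)$. The integrand of Eq.~(\ref{Cdef}) therefore has an integrable bound independent of $T$, and $C$ is bounded for every $\varphi$.

Now let $\varphi=\pi/2$ and $T\to\infty$ at fixed $x>0$, so that $s\to1$. If $x$ is outside $[\zeta(0),\zeta(1)]$ there is no window, and Eq.~(\ref{outside}) with $\Delta\to\infty$ gives $n_\bk\to0$. If $x$ is inside there is one window, centered at a time $t_*$. There we put $W=\tilde We^{2i\chi}$. Nonresonant terms oscillate at frequencies of order $T$, and average to zero over a window of fixed length. The limiting equation is
\begin{align*}
\partial_t\tilde W=-i\alpha(t-t_*)\tilde W+i(K_2+K_2^*\tilde W^2),
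\end{align*}
with $\alpha=2\dot\Omega(t_*)$. This is the Landau-Zener problem for pair creation. Over an infinite time interval it gives exactly $\cosh^2r=\exp(2\pi|K_2|^2/\alpha)$ \cite{Yurovsky,Anglin}. Letting $\Delta\to\infty$ and using Eq.~(\ref{outside}), we obtain $n_\bk\to e^{S(x)\sin^4\theta}-1$. Dominated convergence proves Eq.~(\ref{Csweep}).

Finally, restrict the optimal $S$ of Appendix~\ref{AppBound} to a closed subinterval of $(0,x_*)$ and normalize it. Then $\zeta'=1/S(\zeta)$ defines a sweep of the form (\ref{sweep}). Its coefficient tends to $C_*$ as the subinterval is enlarged.

\section{Finite clouds}\label{AppTrap}
Take $\varphi=\pi/2$, a stationary condensate of uniform phase, and $\Omega=\Omega_0+\dot\Omega t$ changing by a small fraction during one transit. Choose $\bk$ with $\ve=\Omega_0$, and write the fluctuation of the field as
\begin{align*}
e^{-i(\chi-\phi)}\left(a\,e^{i\bk\cdot\mathbf x}+b^*e^{-i\bk\cdot\mathbf x}\right).
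\end{align*}
For $kR\gg1$ the DDI acts on these waves through its value at $\bk$, and second derivatives of the envelopes are negligible. For $\hbar\Omega\gg\mu$ we may drop the nonresonant terms. Along a line parallel to $\bk$, with $\sigma$ the distance divided by $v_\Omega$, the linearized Gross-Pitaevskii equation becomes
\begin{align}
i(\partial_t+\partial_\sigma)a&=(V-\dot\Omega t)a+Kb,\nonumber\\
-i(\partial_t-\partial_\sigma)b&=(V-\dot\Omega t)b+Ka.
\end{align}
Here $K(\sigma)=3g_{dd}n(\sigma)\sin^2\!\theta/4\hbar$, and $\hbar V(\sigma)$ is the sum of the trap and mean-field potentials minus $\mu$. Setting
\begin{align*}
(a,b)=(A,B)\exp\Big[i\dot\Omega t\sigma-i\nu t-i\!\int\! V d\sigma\Big]
\end{align*}
removes $V$ and leaves the Zakharov-Shabat system \cite{ZS}
\begin{align}
iA'&=(\dot\Omega\sigma-\nu)A+KB,\nonumber\\
iB'&=-(\dot\Omega\sigma-\nu)B+KA. \label{ZSeq}
\end{align}

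Start from $(A,B)=(0,1)$ on one side of the cloud. Let $D(\nu)$ be the value of $B$ on the other side, divided by its value for $K=0$. It is analytic and tends to one at infinity for ${\rm Im}\,\nu\ge0$. Growing modes with no incoming wave are the zeros of $D$ with ${\rm Im}\,\nu>0$.

For real $\nu$, Eq.~(\ref{ZSeq}) is a unitary two-level evolution, and we write $|D|=\cos\vartheta$. The angle between the solution and $(0,1)$ changes at a rate of at most $K$. Therefore
\begin{align*}
\vartheta\le\int K\,d\sigma\le\frac{3\pi a_{dd}\tilde n}k=\frac\pi2\sqrt{\frac{\Omega_c}\Omega}.
\end{align*}

For $\dot\Omega>0$ there is a second bound. The interval $|\sigma-\nu/\dot\Omega|<\sigma_0$ contributes at most $2\kappa\sigma_0$ to $\vartheta$. On either side of it we compare the solution with the instantaneous eigenvector nearest to $(0,1)$. This vector is tilted by $\frac12\arctan g$, where $g=K/|\dot\Omega\sigma-\nu|$, and the angle between it and the solution changes only as the tilt changes. Each side thus contributes at most half the total variation of $g$, including its jump from zero at the edge of the interval. This equals the sum of the increases of $g$ going outward. The denominator of $g$ only grows, and a single-peaked $K$ rises by at most $\kappa$, so that sum is at most $\kappa/\dot\Omega\sigma_0$. Choosing $\sigma_0=\dot\Omega^{-1/2}$ gives $\vartheta\le4\kappa/\dot\Omega^{1/2}$, and hence $\vartheta\le\vartheta_m$.

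If $\vartheta_m<\pi/2$, no zero of $D$ reaches the real axis as $K$ is scaled up from zero. By the argument principle there is no growing mode.

Conversely, let $\dot\Omega=0$ and $\nu=i\gamma$. The angle defined by $iA/B=\tan\vartheta$ obeys $\vartheta'=K-\gamma\sin2\vartheta$. Its final value is $\int K\,d\sigma$ at $\gamma=0$, and tends to zero as $\gamma\to\infty$. If $\int K\,d\sigma>\pi/2$, it equals $\pi/2$ for some $\gamma>0$, which is a growing mode. This proves Eq.~(\ref{Oc}). The value $\pi/2$ is the known threshold of a backward-wave oscillator \cite{Harris} and of Zakharov-Shabat eigenvalues \cite{Klaus}. A threshold from the competition of gain and escape was observed for modulated contact interactions in Ref.~\cite{Clark}.

In the stable case, vacuum input produces $|A/B|^2=\tan^2\vartheta$ atoms in each outgoing mode. Counting the modes,
\begin{align*}
-\dot N=\frac{k^2}{4\pi^2}\int\! d\hat k\,d^2x_\perp\!\int\!\frac{d\nu}{2\pi}\tan^2\vartheta.
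\end{align*}
Now $\ln D$ is analytic in the upper half plane, with $\ln D(iy)\simeq-\int K^2d\sigma/2y$ for large $y$. Poisson's formula then gives the trace formula \cite{FT}
\begin{align*}
\int\! d\nu\,\ln\sec^2\vartheta=\pi\!\int\! K^2d\sigma.
\end{align*}
Replacing $\tan^2\vartheta$ by $\ln\sec^2\vartheta$ in the loss rate therefore yields exactly $\beta\int n^2d\mathbf x$. The ratio $\tan^2\vartheta/\ln\sec^2\vartheta$ increases from one with $\vartheta$, which proves Eq.~(\ref{loss}).

\section{Constants and parameters}\label{AppConst}
The angular moments are
\begin{align*}
h_j=\av{\sin^{4j}\theta}=\frac{(4j)!!}{(4j+1)!!},
\end{align*}
so $h_1=\frac8{15}$ and $h_2/h_1=\frac{16}{21}$. Jensen's inequality gives $G'(S)\ge h_1e^{16S/21}$, and hence
\begin{align*}
C_*\ge\sqrt6\,\pi\,(2048/4725)^{1/2}>5.06.
\end{align*}
For an upper bound we insert $S=\frac58\ln(8/5x)$, for $x<\frac85$, into Eq.~(\ref{Csweep}):
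\begin{align*}
C_*\le\sqrt6\,\pi\left(\tfrac85\right)^{3/2}\sum_{j\ge1}\left(\tfrac5{12}\right)^jh_j<5.18.
\end{align*}
Here the first four terms of the sum give $0.32646$, and $h_j\le h_5$ bounds the rest by $0.00582$. The linear sweep has $S=1$, with $G(1)=\sum_{j\ge1}h_j/j!\approx0.8085$. Its coefficient is $\sqrt6\,\pi G(1)\approx6.22$, and $(5.06/6.22)^{2/3}>0.87$.

Table~\ref{tab} evaluates Eq.~(\ref{OcTF}) for one series of simulations in Ref.~\cite{BB}. The comparison is qualitative.

\begin{table}[h]
\begin{tabular}{rrr|r}
$N$ & $\mu/h$ (Hz) & $t_{\rm inst}$ (ms) & $\Omega_c/2\pi$ (kHz)\\\hline
1000 & 192 & $>300$ & 0.65\\
2500 & 264 & 115 & 1.7\\
5000 & 342 & 42 & 3.6\\
10000 & 445 & 13 & 8.0\\\hline
\end{tabular}
\caption{The first three columns are from Ref.~\cite{BB}, for $\epsilon_{dd}=0.75$, $\omega_{\rm tr}/2\pi=50\,$Hz and $\Omega/2\pi=3\,$kHz. The last column is Eq.~(\ref{OcTF}).}
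\label{tab}
\end{table}

\end{document}
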